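# Feedback vertex set in bipartite tournaments and cograph deletion: kernels below the cubic bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a bipartite tournament and an integer $k$, the problem FVS-BT asks whether deleting at most $k$ vertices destroys all directed cycles. It is a special case of 4-Hitting Set and inherits from it a kernel with $O(k^3)$ vertices. We show that FVS-BT has a subquadratic kernel, with $k^{5/3+o(1)}$ vertices, or $k^{3/2+o(1)}$ vertices if randomization is allowed. Using only vertex deletions, we obtain $O(k^2)$ vertices, both for FVS-BT and for packing $k$ disjoint cycles. We also reduce the cubic bound to $O(k^2\log k)$ for vertex deletion to cographs, trivially perfect graphs and threshold graphs, and for packing induced $P_4$'s. Whether FVS-BT has a kernel with almost linearly many vertices is left open.

## 1 Introduction and related work

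### Bipartite tournaments and cographs

A *bipartite tournament* is an orientation of a complete bipartite graph, whose two parts we call *sides* 1 and 2. A *feedback vertex set* (FVS) is a set of vertices meeting every directed cycle. Given a bipartite tournament $T$ and an integer $k$, FVS-BT asks for an FVS of size at most $k$, and Cycle-Packing-BT asks for $k$ vertex-disjoint directed cycles.

Let $\mathcal F$ satisfy $\{P_4\}\subseteq\mathcal F\subseteq\{P_4,C_4,2K_2\}$. Given a graph and $k$, $\mathcal F$-Deletion asks for at most $k$ vertices meeting every induced member of $\mathcal F$, and $\mathcal F$-Packing asks for $k$ vertex-disjoint induced members of $\mathcal F$. The families $\{P_4\}$, $\{P_4,C_4\}$ and $\{P_4,C_4,2K_2\}$ define the *cographs*, the *trivially perfect* graphs and the *threshold* graphs. The parameter is always $k$.

### Related work

**Classical complexity and algorithms.** FVS-BT is NP-hard [5]. It has a 2-approximation [17] and can be solved in time $1.6181^k+n^{O(1)}$ [13]. The $\mathcal F$-Deletion problems are NP-hard by [14].

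**Kernelization.** Abu-Khzam gave kernels with $O(k^{d-1})$ elements for $d$-Hitting Set and $d$-Set Packing [1, 2]. Much work has gone into beating this bound when the sets are forbidden subgraphs. For $d=3$, Fomin et al. [12] obtained subquadratic kernels for hitting and packing triangles in tournaments and induced $P_3$'s in graphs. Bessy, Bougeret, Thilikos and Wiederrecht [4] made these kernels linear or almost linear.

The counterparts of these problems for $d=4$ concern directed 4-cycles in bipartite tournaments and induced $P_4$'s. To our knowledge, no kernel with $O(k^{3-\epsilon})$ vertices was known for them. Better bounds were known for the arc and edge versions: $O(k^2)$ vertices for feedback arc set in bipartite tournaments [19], and $O(k^2\log k)$ for cograph editing [8]. Hitting not necessarily induced $P_4$'s also has a quadratic kernel [6]. For undirected feedback vertex set, subquadratic kernels that create new vertices appeared very recently [20].

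### Our contributions

We break the cubic bound for all the problems defined above. Our main result, Theorem 10, is a kernel for FVS-BT with $k^{5/3+o(1)}$ vertices, and a randomized one with $k^{3/2+o(1)}$ vertices. These kernels create vertices and may increase the parameter. Their main ingredient is a small computable set that contains all but a few vertices of every minimum FVS.

Our other kernels only delete vertices and never increase $k$. They have $O(k^2)$ vertices for FVS-BT and Cycle-Packing-BT (Theorem 3), and $O(k^2\log k)$ vertices for $\mathcal F$-Deletion and $\mathcal F$-Packing (Theorem 13).

## 2 Specific notations and observations

A *kernel* maps an instance in polynomial time to an equivalent instance of the same problem, whose size and parameter are bounded in terms of $k$. Logarithms are binary, and $V$ is the vertex set of the input. We assume $k\ge2$, as smaller values are solved by enumeration.

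An *obstruction* is the vertex set of a directed 4-cycle in Sections 3 and 4, and of an induced member of $\mathcal F$ in Section 5.

**Observation 1.** *In a bipartite tournament, the vertex set of any closed directed walk contains an obstruction. If the tournament is acyclic and $u,v$ are on opposite sides, then $u\to v$ iff $u$ precedes $v$ in any fixed topological order.*

The first part holds because a directed cycle of length at least six has a chord, which gives a shorter directed cycle. Hence all our problems ask to hit or to pack obstructions.

We always begin by computing a maximal family of disjoint obstructions. If it has more than $k$ members, the answer is known. Otherwise its union $X$ has at most $4k$ vertices, and $U=V\setminus X$ contains no obstruction.

In a bipartite tournament we fix a topological order $<$ of $U$. A directed 4-cycle then has one of three types:

- **Type I.** Each of its vertices in $U$ has both of its neighbours on the cycle in $X$.
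- **Type II.** It is $x\to y\to a\to b\to x$, with $x,y\in X$ and $a<b$ in $U$.
- **Type III.** It is $x\to b\to a\to b'\to x$, with $x\in X$ and $b<a<b'$ in $U$.

## 3 A quadratic kernel for bipartite tournaments

We match lists of interchangeable vertices to private representatives. This is the crown step of [1, 2], in the form that Bessy, Bougeret and Thiebaut [3] apply to backward arcs and the vertices they span. The point is that $O(k^2)$ lists suffice here.

**Definition of the lists.** For $x\in X$, let $F_x$ consist of the first $4k$ out-neighbours and the last $4k$ in-neighbours of $x$ in $U$, or all of them if there are fewer. Let $F=X\cup\bigcup_xF_x$, so $|F|\le32k^2+4k$. Each $x\in X$ *owns* the following lists:

- for each $y\in X-x$ on its side, the list $\{u\notin F: x\to u\to y\}$;
- for each two consecutive elements $f<f'$ of $F_x$, the list of all $u\notin F$ on the side of $x$ with $f<u<f'$.

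There are at most $48k^2$ lists. An obstruction $O$ is *tame* if the vertices $u\in O\setminus F$ can be assigned distinct lists $L_u\ni u$, with owners in $O$, such that replacing each $u$ by any vertex of $L_u$ gives an obstruction.

**Lemma 2.** *If $|D|<4k$ and some obstruction avoids $D$, then some tame obstruction avoids $D$.*

*Proof.* Type I is tame by the lists of the first kind.

In type II, replace $a$ by the first out-neighbour of $y$ in $U\setminus D$, and $b$ by the last in-neighbour of $x$ in $U\setminus D$. Both lie in $F$, and we still have $a<b$.

In type III, replace $b$ by the first out-neighbour and $b'$ by the last in-neighbour of $x$ in $U\setminus D$. Now $b,b'\in F_x$ and $b<a<b'$. If $a\notin F$, it belongs to a list of $x$ of the second kind that lies between $b$ and $b'$. ∎

**Theorem 3.** *FVS-BT and Cycle-Packing-BT have kernels with at most $80k^2+4k$ vertices that only delete vertices and keep $k$ unchanged.*

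*Proof.* Compute a maximum matching in the incidence graph between the lists and $V\setminus F$. Let $T'$ be obtained by deleting the unmatched vertices of $V\setminus F$. Let $R\subseteq V\setminus F$ consist of these vertices and all those reachable from them by alternating paths. As the matching is maximum, each list $L$ meeting $R$ is matched to a vertex $r(L)\in R$. For each problem one implication is trivial, and we prove the other.

Let $S$ be an FVS of $T'$ with $|S|\le k$. Obtain $S'$ by replacing each vertex of $S\cap R$ by the owner of the list matched to it. Suppose that an obstruction $O$ of $T$ avoids $S'$. By Lemma 2 we may assume that $O$ is tame. Replace each $u\in O\cap R$ by $r(L_u)$. This vertex is outside $S$, since the owner of $L_u$ is outside $S'$. We get an obstruction of $T'-S$, a contradiction.

Now take $k$ disjoint obstructions of $T$. Make them tame one at a time, using Lemma 2 with $D$ the union of the others. Then replace every used vertex $u\in R$ by $r(L_u)$. Disjoint obstructions have different owners, so the lists involved are distinct. We get $k$ disjoint obstructions of $T'$. ∎

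## 4 A subquadratic kernel for FVS-BT

The following example explains why we now create vertices. Let side 1 be $X=\{l_1,r_1,\dots,l_k,r_k\}$. Side 2 has a vertex $b$ and vertices $u_{ij}$ for $1\le i,j\le k$. All arcs leave the $l_i$ and enter the $r_j$, except that $r_j\to u_{ij}\to l_i$. If only $l_i$ and $r_j$ survive from $X$, there is a cycle and every cycle uses $u_{ij}$. So removing any of these $k^2$ vertices changes which subsets of $X$ are solutions.

### 4.1 A small set containing most of every optimal solution

A graph is *$\alpha$-expanding* if any two disjoint sets of at least $\alpha$ vertices are joined by an edge. As in sorting in rounds [15], we use such graphs to compare few pairs.

**Theorem 4 (Wigderson and Zuckerman [18]).** *Given $1\le\alpha\le n$, one can construct in polynomial time an $\alpha$-expanding graph on $n$ vertices with maximum degree at most $(n/\alpha)\,n^{o(1)}$.*

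#### Definition of the marking procedure

Fix an integer $1\le d\le k$. Let $\mu=\lceil2^{\sqrt{\log k}}\rceil$, and let $J\ge1$ be the least integer with $\mu^J\ge d$. Both $\mu$ and $2^J$ are $k^{o(1)}$.

We maintain a set $R$, initially $U$. A *request* has an owner and a set of candidates. It is served by moving $\mu$ candidates out of $R$, or all those in $R$ if fewer remain. We say that it *receives* them. For $j=1,\dots,J$, round $j$ has three steps.

1. For each side, run Split on the vertices of $X$ on that side.
2. Each $x\in X$ makes one request for its first out-neighbours in $R$, and one for its last in-neighbours in $R$.
3. Each $b\in U$ that left $R$ before this step, in any round, makes a request for the first vertices of $R$ that follow $b$ and lie on the other side.

The procedure $\mathrm{Split}(Z)$ does nothing if $|Z|\le1$. Otherwise it proceeds as follows.

- Let $\alpha=\lceil|Z|/\mu^j\rceil$ and build an $\alpha$-expanding graph on $Z$.
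- For every ordered pair $(x,y)$ adjacent in this graph, $x$ makes a request for vertices $u$ with $x\to u\to y$.
- Let $R_Z$ be the current set $R$. Sort $Z$ by nondecreasing number of in-neighbours in $R_Z$.
- Cut $Z$ into a first half $Z_1$ and a second half $Z_2$, and run Split on both.

Let $R_j$ be the set $R$ after round $j$, with $R_0=U$.

#### Restructuring lemmas

Fix an FVS $S$, a topological order $\prec$ of $T-S$, and a round $j$. A request of step 3 is *lost* if it received $\mu$ vertices, all in $S$. Let $Y_3$ be the set of owners of these requests. A request of step 1 or 2 is *lost* if it received $\mu$ vertices, all in $S\cup Y_3$. Let $Y$ be the set of owners of all lost requests of the round. Requests receive disjoint subsets of $R_{j-1}$, so
$$|Y|\le\frac{|S\cap R_{j-1}|+|Y_3|}{\mu}\le\frac{2|S\cap R_{j-1}|}{\mu}.\tag{1}$$
The definition also gives the following property.

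> $(\star)$ If a request is not lost and some candidate stays in $R$ after it is served, then it received a vertex outside $S$. In steps 1 and 2, it received a vertex outside $S\cup Y_3$.

For $x,y\in X$ on the same side, let $W(x,y)=\{u\in R_j:x\to u\to y\}$. For any $z\in X$ on that side,
$$W(x,y)\subseteq W(x,z)\cup W(z,y).\tag{2}$$

For each call $\mathrm{Split}(Z)$ of the round we define a set $Z^*$. If $|Z|\le1$, then $Z^*=Z\setminus(S\cup Y)$. Otherwise, $Z^*$ is $Z_1^*\cup Z_2^*$ without the last $\alpha-1$ vertices of $Z_1^*$ and the first $\alpha-1$ vertices of $Z_2^*$ in the order $\prec$. A set with fewer vertices is discarded entirely.

Let $X^*$ be the union of the sets $Z^*$ of the two initial calls. Each call discards at most $2|Z|/\mu^j$ vertices, so
$$|X\setminus(X^*\cup S\cup Y)|\le8k\lceil\log4k\rceil/\mu^j.\tag{3}$$

**Lemma 5.** *If $x,y\in Z^*$ and $W(x,y)\neq\emptyset$, then some vertex $m\notin S$, received during $\mathrm{Split}(Z)$ or its recursive calls, satisfies $x\to m\to y$.*

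*Proof.* We use induction on $|Z|$. It suffices to take $x\in Z^*\cap Z_1$ and $y\in Z^*\cap Z_2$, and to treat the two pairs $(x,y)$ and $(y,x)$.

The sets $\{x'\in Z_1^*:x\preceq x'\}$ and $\{y'\in Z_2^*:y'\preceq y\}$ have at least $\alpha$ elements each. Choose $x'$ and $y'$ in them that are adjacent in the expanding graph. Define $W_Z$ like $W$, with $R_Z\supseteq R_j$ in place of $R_j$.

The sets $W_Z(x',y')$ and $W_Z(y',x')$ are not both nonempty, as $(\star)$ would then give a cycle in $T-S$. The sorting ensures that $|W_Z(x',y')|\ge|W_Z(y',x')|$. Hence $W_Z(y',x')=\emptyset$.

We also have $W(x',x)=\emptyset$, since otherwise induction would give $x'\prec x$. Likewise $W(y,y')=\emptyset$. By (2) we get $W(y,x)=\emptyset$, which settles the pair $(y,x)$.

Now assume that $W(x,y)\ne\emptyset$. By Observation 1, it suffices to find a received vertex $m\notin S$ with $x\prec m\prec y$.

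If $W_Z(x',y')\ne\emptyset$, then $(\star)$ gives $m$ with $x\preceq x'\prec m\prec y'\preceq y$.

Otherwise $x'$ and $y'$ have the same in-neighbours in $R_Z$, and by (2) one of $W(x,x')$ and $W(y',y)$ is nonempty. In the first case, induction gives $m\in R_Z\setminus S$ with $x\to m\to x'$. Then $m\to y'$, so $x\prec m\prec y'\preceq y$. In the second case, it gives $m\in R_Z\setminus S$ with $y'\to m\to y$. Then $x'\to m$, so $x\preceq x'\prec m\prec y$. ∎

**Lemma 6.** *The set $S'=(S\setminus R_j)\cup Y\cup(X\setminus X^*)$ is an FVS.*

*Proof.* Suppose that a 4-cycle avoids $S'$. Its vertices in $X$ belong to $X^*$, none of its vertices owns a lost request, and those outside $R_j$ avoid $S$. We turn it into a closed walk of $T-S$, which is a contradiction.

In type I, replace each vertex of $R_j$ using Lemma 5.

In type II, apply $(\star)$ to step 2. If $a\in R_j$, replace it by an earlier out-neighbour of $y$ outside $S$. If $b\in R_j$, replace it by a later in-neighbour of $x$ outside $S$. We still have $a<b$.

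In type III, if $b'\in R_j$, replace it by a later in-neighbour of $x$ outside $S$. If $b$ was still in $R$ after step 2, replace it by an earlier out-neighbour of $x$ received in step 2 and outside $S\cup Y_3$. Whether or not it was replaced, $b$ is now outside $S$ and made a request in step 3 that is not lost. So if $a\in R_j$, then $(\star)$ lets us replace it by a vertex outside $S$, on the same side, lying between $b$ and $a$. ∎

**Lemma 7.** *For $1\le d\le k$, one can compute in polynomial time a set $K\supseteq X$ with $|K|\le d\,k^{1+o(1)}$ and a positive integer $s\le k^{1+o(1)}/d$ with the following property. If the instance is positive, then every minimum FVS has at most $s$ vertices outside $K$.*

*Proof.* Let $K=V\setminus R_J$ and $N_j=|U\setminus R_j|$. By Theorem 4, steps 1 and 2 of round $j$ make at most $\mu^jk^{1+o(1)}$ requests. Therefore
$$N_j\le2\mu\,\bigl(N_{j-1}+\mu^{j+1}k^{1+o(1)}\bigr).$$
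As $\mu^J\le\mu d$, this gives $N_J\le J2^J\mu^{J+2}k^{1+o(1)}\le d\,k^{1+o(1)}$.

Let $S$ be a minimum FVS with $|S|\le k$, and put $\sigma_j=|S\cap R_j|$. Lemma 6 gives $|S'|\ge|S|$. With (1) and (3), we obtain
$$\sigma_j\le2\sigma_{j-1}/\mu+8k\lceil\log4k\rceil/\mu^j.$$
Since $\sigma_0\le k$, we get $\sigma_J\le2^J(k+8Jk\lceil\log4k\rceil)/\mu^J$. Let $s$ be the minimum of $k$ and the ceiling of this bound. ∎

### 4.2 Encoding the remaining vertices

#### Definition of the intermediate problem

An *acyclicity formula* consists of Boolean variables, clauses with at most three literals, and a bipartite tournament $H$ whose vertices are labelled by literals. It is *satisfiable* if some assignment satisfies the clauses and the vertices with true labels induce an acyclic subtournament.

Its *weight* is the total number of variables, vertices, and clauses with three literals. Shorter clauses are not counted.

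To *concatenate* bipartite tournaments, we place them in a row and direct all new arcs forward.

**Lemma 8.** *An acyclicity formula of weight $w$ can be transformed in polynomial time into an equivalent instance of FVS-BT with $O(w)$ vertices.*

*Proof.* Replace each clause with three literals by a directed 4-cycle concatenated to $H$. Label this cycle by the three negated literals, using one of them twice. Write unit clauses as $\ell\vee\ell$.

Let $n$ be the number of variables and $k'=|V(H)|+2n$. Concatenate the following blocks:

- first, $H$;
- for each $v\in V(H)$, a single vertex $g_v$ on the side opposite to $v$;
- for each variable $z$ and side $i$, a block with *literal vertices* $z^i,\bar z^i$ on side $i$. Four vertices on the other side form two paths of length two from $z^i$ to $\bar z^i$, and two from $\bar z^i$ to $z^i$.

Between consecutive blocks insert a *spacer*, made of four concatenated vertices on alternating sides. In the first spacer, use $k'+1$ copies of each vertex.

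The following pairs are *conflicts*:

- $\{v,g_v\}$ and $\{g_v,\ell^i\}$, for each $v\in V(H)$ with label $\ell$ and side $i$;
- $\{\ell^1,\bar\ell^2\}$, for each literal $\ell$;
- $\{\bar\ell^1,\bar m^2\}$, for each clause $\ell\vee m$.

Each conflict joins opposite sides and different blocks. We reverse its arc. This arc forms a 4-cycle with two vertices of any spacer between its ends.

Given a satisfying assignment, delete the false literal vertices. For each $v\in V(H)$, delete $g_v$ if the label of $v$ is true, and $v$ otherwise. These $k'$ deletions meet every conflict and make every block acyclic, so they form an FVS.

Conversely, an FVS of size at most $k'$ meets each variable block. Because of the first spacer, it also meets each pair $\{v,g_v\}$. These are $k'$ disjoint sets, so the FVS has one vertex in each and no other vertex. In a variable block this must be a literal vertex. The spacers are intact, so every conflict is met.

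The surviving literal vertices therefore agree on the two sides, and they define an assignment satisfying the clauses. If $v$ has a true label, then $g_v$ is deleted, so $v$ survives. Hence the vertices with true labels induce an acyclic subtournament. ∎

#### Definition of the reduction

Assume that Theorem 3 has been applied. Number the vertices from 1, using $\beta=O(\log k)$ bits. Take $K$ from Lemma 7, put $R=V\setminus K$, partition $R$ into $g$ *buckets*, and fix an integer $t\ge1$. The partition and $t$ will be chosen in Theorem 10.

We describe the deleted vertices of $R$ by group testing with Chinese remainders [11]. A *test* $i$ consists of a bucket, one of the first $t\beta+1$ primes $p$, and a residue $\rho$ modulo $p$. Let $P_i$ be the set of vertices of that bucket whose number is $\rho$ modulo $p$. There are $r\le gt^2k^{o(1)}$ tests.

The formula has a variable $y_v$ for each $v\in K$, meaning that $v$ survives, and a variable $q_i$ for each test. For each bucket it also has $t$ words of $\beta$ variables, where the zero word means "unused". We impose two conditions.

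- **(a)** The number of false $y_v$ plus the number of nonzero words is at most $k$.
- **(b)** The variable $q_i$ is true iff no nonzero word of its bucket is $\rho$ modulo $p$.

They are computed by circuits with $(|K|+rt)k^{o(1)}$ gates, which we write as clauses with one new variable per gate [16].

The tournament $H$ is the concatenation of three tournaments $H_0,H_1,H_2$. In each of them, every vertex outside $X$ has a *position*, which is a vertex of $U$ on the same side. Arcs between such vertices follow the order $<$ of their positions.

To build $H_0$, start from $T[K]$. Each $v$ has label $y_v$, and each vertex of $K\setminus X$ is its own position. For each $x\in X$ and each test $i$, add up to two vertices with label $q_i$.

- If $P=P_i\cap N^+(x)$ is nonempty, add a vertex $\min P$, positioned at the first vertex of $P$. For $y\in X$ on the side of $x$, put $\min P\to y$ iff $u\to y$ for some $u\in P$.
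- If $P=P_i\cap N^-(x)$ is nonempty, add a vertex $\max P$, positioned at the last vertex of $P$. For $y\in X$ on the side of $x$, put $y\to\max P$ iff $y\to u$ for some $u\in P$.

For $h\in\{1,2\}$, the tournament $H_h$ starts as a labelled copy of part of $H_0$: the vertices of $X$ on side $h$, and the vertices outside $X$ on the other side. The positions of the latter cut the side-$h$ vertices of $R$ into intervals. For each nonempty interval $I$, add a vertex $w_I$, positioned at any element of $I$ and labelled by a new variable $e_I$. Add the clause $\bar q_i\vee e_I$ whenever $P_i$ meets $I$.

The resulting formula has weight at most $(|K|+r(k+t))k^{o(1)}$.

#### Proof of the kernel

**Lemma 9.** *If the formula is satisfiable, then $T$ has an FVS of size at most $k$. If $T$ has such an FVS with at most $t$ vertices in each bucket, then the formula is satisfiable.*

*Proof.* Take a satisfying assignment. Let $S$ consist of the $v\in K$ with $y_v$ false, and the vertices of $R$ whose number is a word of their own bucket. By (a), $|S|\le k$.

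Let $u\in R\setminus S$. Its number differs from every nonzero word of its bucket, and each difference has at most $\beta$ prime divisors. So one of our primes divides none of these differences. Hence $u\in P_{i(u)}$ for a test $i(u)$ with $q_{i(u)}$ true.

Suppose that $T-S$ has a 4-cycle, and consider each vertex $u\in R$ on it.

- If its predecessor is $x\in X$, replace $u$ by $\min(P_{i(u)}\cap N^+(x))$.
- Otherwise, if its successor is $x\in X$, replace $u$ by $\max(P_{i(u)}\cap N^-(x))$.

The arcs of the cycle incident with $X$ are preserved by definition. The other arcs are preserved because positions move weakly to the left in the first case and weakly to the right in the second.

This gives a cycle of $H_0$ with true labels, unless the cycle has type III and its middle vertex $a$ is in $R$. In that case, let $h$ be the side of $a$ and $I$ its interval. Since $q_{i(a)}$ is true, so is $e_I$. Replacing $a$ by $w_I$ gives a cycle of $H_h$ with true labels. Both outcomes are contradictions.

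Conversely, let $S$ be an FVS as in the statement, and let $\prec$ be a topological order of $T-S$. Write the numbers of the vertices of $S\cap R$ in the words. Make $y_v$ true iff $v\notin S$, make $e_I$ true iff $I\not\subseteq S$, and set the other variables according to the circuits. If $q_i$ is true, then $P_i\cap S=\emptyset$, so all clauses hold.

We map the vertices with true labels to $T-S$:

- a vertex of $K$ goes to itself;
- $\min P$ goes to the $\prec$-first vertex of $P$, and $\max P$ to the $\prec$-last;
- $w_I$ goes to any vertex of $I\setminus S$.

We check that this map preserves the arcs of each $H_h$. The $\prec$-first vertex of $P$ has an arc to a vertex $y\notin S$ iff some vertex of $P$ does. So the arcs between $\min P$ and $X$ are preserved. It also follows that the image of $\min P$ and its position have the same arcs to and from $U\setminus S$. The same holds for $\max P$.

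For vertices outside $X$, we can therefore replace positions by images one at a time without changing any arc, since both lie in $U\setminus S$. For $w_I$ we may take the position to be the image, as all elements of $I$ compare alike with the positions on the other side of $H_h$. So the vertices with true labels induce an acyclic subtournament of each $H_h$, and hence of $H$. ∎

**Theorem 10.** *FVS-BT has a kernel with $k^{5/3+o(1)}$ vertices. It also has a randomized kernel with $k^{3/2+o(1)}$ vertices, which never errs on negative instances and errs on positive instances with probability at most $1/k^2$.*

*Proof.* Apply Theorem 3, build the formula, and apply Lemma 8. For $t=O(k)$, the output has at most $(dk+gt^2k)\,k^{o(1)}$ vertices.

For the deterministic kernel, take $d=\lceil k^{2/3}\rceil$, $g=1$ and $t=s\le k^{1/3+o(1)}$. Lemmas 7 and 9 give the equivalence.

For the randomized kernel, take $d=\lceil k^{1/2}\rceil$, $g=s\le k^{1/2+o(1)}$ and $t=\lceil3\log k\rceil$. Put each vertex of $R$ in a uniformly random bucket, independently. By Lemma 9, negative instances remain negative.

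In a positive instance, fix a minimum FVS. It has at most $s$ vertices in $R$. The probability that some bucket gets more than $t$ of them is at most
$$s\binom{s}{t+1}s^{-(t+1)}\le\frac{k}{(t+1)!}\le\frac1{k^2}.$$
Otherwise the formula is satisfiable by Lemma 9. ∎

## 5 Kernels for cographs and their subclasses

Every cograph has a *cotree* [7]. This is a rooted tree whose leaves are the vertices and whose inner nodes are labelled *join* or *union*. Two vertices are adjacent iff their lowest common ancestor (lca) is a join node. We recall two standard properties.

**Lemma 11.** *Let $H$ be a cograph.*

1. *For any vertex $z$, the vertices of $N(z)$ have nested neighbourhoods in $V(H)\setminus N[z]$, and conversely.*
2. *For any vertex set $Z$, the vertices outside $Z$ have at most $4|Z|+1$ different neighbourhoods in $Z$.*

*Proof.* (1) Otherwise there are $a,a'\in N(z)$ and $b,b'\notin N[z]$ with edges $ab,a'b'$ and non-edges $ab',a'b$. As $baza'$ is not an induced path, $aa'$ is an edge. As $zabb'$ is not an induced path, $bb'$ is a non-edge. Then $baa'b'$ is an induced $P_4$.

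(2) Assume $Z\ne\emptyset$. For $v\notin Z$, consider its lowest ancestor with a descendant in $Z$. The label of this node and its set of descendants in $Z$ determine $N(v)\cap Z$. These sets form a laminar family, which has fewer than $2|Z|$ members. ∎

#### Definition of the representatives

For $x\in X$, compute a maximal family of obstructions in $U+x$ that pairwise meet only in $x$. If it has at least $4k$ members, delete $x$, decrease $k$ by one and restart. This is safe for deletion, because every solution contains $x$. It is safe for packing, because any $k-1$ obstructions of $G-x$ leave some member of the family untouched.

Otherwise, let $B_x$ be the union of the family without $x$. Then $|B_x|\le12k$, and $G_x=G[(U\setminus B_x)+x]$ has no obstruction. For $y\in U$ we set $G_y=G[U]$. Put $Z_x=X\cup B_x$ and $B=\bigcup_{x\in X}Z_x$, so $|B|=O(k^2)$.

For $x\in X$ and $R\subseteq V\setminus B$, we define $M_x(R)\subseteq R$ by marking vertices. For $y\in Z_x-x$, a *$y$-class* is a nonempty class of the partition of $R$ by adjacency to $x$ and $y$. A vertex *separates* a pair if it is adjacent to exactly one of its two vertices.

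- **(M1)** In each of $R\cap N(x)$ and $R\setminus N(x)$, mark a subset that separates the same pairs of $Z_x$ as the whole set. Greedy partition refinement needs at most $|Z_x|$ vertices.
- **(M2)** Mark one vertex of $R$ for each neighbourhood in $B_x+x$ that occurs.
- **(M3)** In each $y$-class, for each $z\in\{x,y\}$, mark a smallest and a largest vertex in the nested order that Lemma 11(1) gives for $z$ in $G_z$.
- **(M4)** In each $y$-class, mark two vertices, possibly equal, whose lca in a fixed cotree of $G[U]$ is the lca of the whole class.
- **(M5)** In each $y$-class, mark a vertex of minimum degree and a vertex of maximum degree in $G[U]$.
- **(M6)** For each $y\in Z_x-x$ such that $R\cup\{x,y\}$ contains an obstruction, choose one and mark its vertices in $R$.

By Lemma 11(2), $|M_x(R)|=O(k)$.

**Lemma 12.** *For every obstruction $O$ and every $u\in O\setminus B$ there is a vertex $x\in O\cap X$, called the owner of $(O,u)$, with the following property. For every $R\subseteq V\setminus B$ containing $u$, the set $(O-u)\cup M_x(R)$ contains an obstruction.*

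*Proof.* First let $O$ induce a $P_4$. Write $O-u=\{a,b,c\}$, where $acb$ is an induced path in $G$ or in its complement. A fourth vertex forms a $P_4$ with these three iff it separates $\{a,b\}$ and its adjacency to $c$ is opposite to that of $a$ and $b$.

We use the following *nesting argument* three times. Suppose that $O=\{u,w,x,y\}$ with $x\in X$ and $y\in Z_x$. Suppose also that some $z\in\{x,y\}$ separates $\{u,w\}$, and that $w\in V(G_z)$. Then one of the two vertices marked for $z$ by (M3) in the $y$-class of $u$ has the same adjacency to $w$ as $u$. This vertex can replace $u$.

*Case 1: $|O\cap X|=3$.* Take $x=c$ and use (M1).

*Case 2: $O\cap X=\{x\}$.* Then $O$ contains some $y\in B_x$. Let $w$ be its fourth vertex. If $w\in B_x$, use (M2). Otherwise the nesting argument applies, since $P_4$ has no twins.

*Case 3: $|O\cap X|=2$ and $c\in X$.* Take $x=c$, and let $w$ be the vertex of $\{a,b\}$ in $U$. If $w\in B_x$, use (M1). Otherwise use the nesting argument with $z=c$.

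*Case 4: $O\cap X=\{a,b\}$.* Name $a$ and $b$ so that $a$ separates $\{u,c\}$, and take $x=a$. If $c\notin B_a$, use the nesting argument with $w=c$ and $z=a$.

So let $c\in B_a$. Exchanging edges with non-edges and joins with unions if necessary, we may assume that $O$ is the path $ubca$. Let $u_1,u_2$ be the vertices marked by (M4) in the $b$-class of $u$, and let $\tau$ be their lca. If one of them is not adjacent to $c$, it can replace $u$.

Otherwise $c$ is adjacent to $u_1$ and $u_2$ but not to $u$, so $c$ lies below $\tau$. One of the two, say $u_1$, is not below the same child of $\tau$ as $c$. Hence $\tau$ is a join node. Then $u$ is below the same child as $c$, and so it is adjacent to $u_1$. Thus $uu_1ca$ is an induced $P_4$ in $R\cup\{a,c\}$, and (M6) applies with $y=c$.

Next let $O$ induce the cycle $uacb$. Choose $x\in O\cap X$, taking $x=c$ if possible. Then $O$ contains another vertex $y\in Z_x$. Let $Q$ be the $y$-class of $u$.

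If $c\in\{x,y\}$, say $\{x,y\}=\{a,c\}$, then every vertex of $Q$ forms a $P_4$ or a $C_4$ with $\{a,b,c\}$, and $Q$ has a marked vertex.

Otherwise $\{x,y\}=\{a,b\}$ and $c\in U$. If $Q$ has two nonadjacent vertices, they form a $C_4$ with $a$ and $b$, and (M6) applies. If $Q$ is a clique, its closed neighbourhoods in $G[U]$ are nested, since $G[U]$ has no induced $P_4$ or $C_4$. The vertex of minimum degree marked by (M5) is then outside $N[c]$, and it can replace $u$.

The case of $2K_2$ follows from the same argument in the complement. ∎

#### Proof of the kernels

**Theorem 13.** *$\mathcal F$-Deletion and $\mathcal F$-Packing have kernels with $O(k^2\log k)$ vertices that only delete vertices and do not increase $k$.*

*Proof.* Start with $R=V\setminus B$ and perform $J=\lfloor\log k\rfloor+1$ rounds. In each round, for each $x\in X$, repeat eight times: compute $M_x(R)$ and remove it from $R$. We call these eight sets the *batches* of $x$ in this round.

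A vertex has *level* $0$ if it is in $B$, level $j$ if it is removed in round $j$, and level $J+1$ otherwise. The kernel $G'$ is induced by the vertices of level at most $J$, and it has $O(k^2\log k)$ vertices. Lemma 12 gives the following property for $1\le j\le J$.

> $(\triangle)$ If a vertex $u$ of an obstruction $O$ has level greater than $j$, and $M$ is a batch of the owner of $(O,u)$ in round $j$, then $(O-u)\cup M$ contains an obstruction.

For each problem we prove the nontrivial implication.

*Deletion.* Let $S$ be a solution for $G'$ with $|S|\le k$. Let $s_j$ count its vertices of level $j$, so $s_{J+1}=0$. Let $X_j$ be the set of $x\in X$ whose eight batches in round $j$ all meet $S$. Then $8|X_j|\le s_j$.

Some $j\le J$ satisfies $|X_j|\le s_{j+1}$, as otherwise $s_1\ge8^J>k$. Obtain $S'$ from $S$ by removing the vertices of level greater than $j$ and adding $X_j$. Then $|S'|\le k$.

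Suppose that $G-S'$ has an obstruction, and choose one, $O$, with the fewest vertices of level greater than $j$. It has such a vertex $u$, since $S$ is a solution for $G'$. The owner of $(O,u)$ is outside $X_j$, so one of its batches in round $j$ avoids $S'$. Then $(\triangle)$ contradicts the choice of $O$.

*Packing.* Choose $k$ disjoint obstructions of $G$ that minimize the sum of $5^{\mathrm{level}(v)}$ over their vertices. Let $p_j$ be the number of them that contain a vertex of level greater than $j$.

Let $1\le j\le J$, let $O$ be counted by $p_j$, and let $u\in O$ have level greater than $j$. Every batch of the owner of $(O,u)$ in round $j$ meets the packing. Otherwise $(\triangle)$ would let us replace $O$, saving at least $5^{j+1}$ and paying at most $4\cdot5^j$.

Disjoint obstructions have distinct owners, so the packing has at least $8p_j$ vertices of level $j$. They lie in obstructions counted by $p_{j-1}$, which gives $8p_j\le4p_{j-1}$. Hence $p_J\le k/2^J<1$, and the packing lies in $G'$. ∎

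## 6 Conclusion and open questions

For FVS-BT we have lowered the vertex exponent from $3$ to $5/3$, and to $3/2$ with randomization. We do not know the optimal exponent. By Lemma 8, Vertex Cover on $n$ vertices reduces to FVS-BT on $O(n)$ vertices. Vertex Cover has no compression to $O(n^{2-\epsilon})$ bits unless $\mathsf{NP}\subseteq\mathsf{coNP}/\mathrm{poly}$ [9], so under this assumption the exponent is at least $1$.

Is there a kernel with $k^{1+o(1)}$ vertices, as there is for feedback vertex set in tournaments [4, 10]? Can a subquadratic kernel keep the parameter at most $k$? It is also open whether cograph deletion or the packing problems have subquadratic kernels.
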